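\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathbb O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ }
\DeclareMathOperator{\dv}{div}
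\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Anchored colloids in a nematic flow]{Global weak solutions and absence of collisions for anchored colloids in a nematic liquid crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many rigid colloids in a bounded three dimensional region occupied by a Beris--Edwards fluid. The tumbling parameter is arbitrary, the elastic energy may be anisotropic, and each colloid carries an arbitrary strong anchoring which rotates with it. We construct global weak solutions without any boundary regularity and without prescribing what happens at a contact. We then show that, for every smooth anchoring and every weak solution, smooth uniformly convex colloids that are small relative to a smooth container never collide with each other or with the wall.
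\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded open set containing $N\ge1$ colloids. Initially they occupy compact connected sets $\cS_1(0),\dots,\cS_N(0)\subset\overline\Omega$ of positive measure. The exterior $\cS_0=\R^3\setminus\Omega$ is counted as one more solid, and any two of the $N+1$ solids are assumed to meet in a null set. At time $t$ the $i$-th colloid occupies $\cS_i(t)=X_i(t,\cS_i(0))$ and has velocity $U_i$, where
\[
X_i(t,y)=h_i(t)+\OO_i(t)(y-h_i(0)),\qquad U_i(t,x)=h_i'(t)+\omega_i(t)\times(x-h_i(t)).
\]
Here $h_i$ is the centroid, $\OO_i\in SO(3)$ and $\OO_i'\OO_i^\top x=\omega_i\times x$. For the wall, $X_0=\mathrm{id}$, $\OO_0=I$ and $U_0=0$. The liquid crystal fills the open set $\cF(t)=\R^3\setminus\bigcup_{i=0}^N\cS_i(t)$. The density $\rho$ equals a constant $\rho_i>0$ on the $i$-th colloid and $1$ elsewhere.

The order parameter $Q$ takes values in the space $M$ of symmetric traceless $3\times3$ matrices. With summation over repeated indices, its free energy density is
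\begin{equation}\label{W}
W(Q,\na Q)=\tfrac12\pa_kQ:\LL^{kl}\pa_lQ+\pa_kQ:\mathbb K^kQ+f_b(Q),\qquad
f_b(Q)=\tfrac a2\tr Q^2-\tfrac b3\tr Q^3+\tfrac c4(\tr Q^2)^2 ,
\end{equation}
where $a,b\in\R$, $c>0$, and $\LL^{kl}=(\LL^{lk})^*$, $\mathbb K^k$ are linear maps on $M$. We assume coercivity and frame indifference: for some $\lambda>0$ and all $Q,P_k\in M$, $R\in SO(3)$,
\begin{equation}\label{hypW}
P_k:\LL^{kl}P_l\ge\lambda|P|^2,\qquad W\big(RQR^\top,(R_{kl}RP_lR^\top)_k\big)=W(Q,P).
\end{equation}
This covers the one-constant energy $\frac12|\na Q|^2+f_b$, the three-constant Landau--de Gennes energy in its coercive range, and the cholesteric term. Taking derivatives within $M$, we set
\[
\Pi_k=\frac{\pa W}{\pa P_k}=\LL^{kl}\pa_lQ+\mathbb K^kQ,\qquad H=H(Q)=\pa_k\Pi_k-W_Q=:\mathcal LQ-f_b'(Q).
\]
The operator $\mathcal L$ has constant coefficients and principal part $\LL^{kl}\pa_k\pa_l$. The Beris--Edwards equations in $\cF(t)$ are
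\begin{align}
\pa_tQ+u\cdot\na Q-S(\na u,Q)&=\Gamma H,\label{eqQ}\\
\pa_tu+u\cdot\na u&=\dv\mathsf T,\qquad \dv u=0,\qquad \mathsf T=2\mu D(u)-pI+\tau+\sigma ,\label{equ}
\end{align}
with $\mu,\Gamma>0$, $(\na u)_{lk}=\pa_ku_l$ and $D(u)=\frac12(\na u+\na u^\top)$. Let $\xi\in\R$ be the tumbling parameter and $\widetilde Q=Q+I/3$. For a matrix $A$ with symmetric part $A^s$ and skew part $A^a$,
\begin{gather*}
S(A,Q)=A^aQ-QA^a+\xi\big(A^s\widetilde Q+\widetilde QA^s-2(Q:A)\widetilde Q\big),\\
\tau_{lk}=-\pa_lQ:\Pi_k,\qquad \sigma=QH-HQ-\xi\big(H\widetilde Q+\widetilde QH-2(Q:H)\widetilde Q\big).
\end{gather*}
Let $m_i$ and $J_i(t)$ be the mass and the inertia tensor of the $i$-th colloid, and let $\mathbf n$ be the unit normal pointing out of the fluid. Then
\begin{equation}\label{newton}
m_ih_i''=-\int_{\pa\cS_i(t)}\mathsf T\mathbf n,\qquad
(J_i\omega_i)'=-\int_{\pa\cS_i(t)}\big((x-h_i)\times\mathsf T\mathbf n+\mathfrak c\big).
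\end{equation}
The vector $\mathfrak c$ is the couple transmitted by the anchoring. It is defined by $\mathfrak c\cdot\omega=\mathbf n_k\Pi_k:(AQ-QA)$, where $Ax=\omega\times x$. The boundary and initial conditions are
\begin{gather}
u=U_i\ \text{ on }\pa\cS_i(t),\qquad Q(t,X_i(t,y))=\OO_i(t)Q_0(y)\OO_i(t)^\top\ \text{ for }y\in\pa\cS_i(0),\qquad 0\le i\le N,\label{bc}\\
X_i(0)=\mathrm{id},\qquad u(0)=u_0,\qquad Q(0)=Q_0.\label{ic}
\end{gather}
The field $u_0$ is given on all of $\Omega$ and includes the initial velocities of the colloids.

Without particles, weak solutions were constructed in \cite{PZ,ADL,GR}. Geng, Roy and Zarnescu \cite{GRZ} obtained global weak solutions in the presence of a colloid. They assume $\xi=0$, the one-constant energy, equal densities, $C^2$ boundaries, and $Q=0$ on all solid surfaces. Brandt, Hieber and Roy \cite{BHR} allow any $\xi$, with Neumann conditions for $Q$, and obtain strong solutions for short times or small data; see also \cite{BBHR}. Brandt and Nguyen \cite{BN} recently constructed global weak solutions for a $C^2$ body in a simplified Ericksen--Leslie fluid, with Dirichlet values that are transported by the body but not rotated. Neither \cite{GRZ} nor \cite{BN} decides whether contact occurs for large data. Both continue the solution by gluing the body to the wall.

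For Newtonian fluids, weak solutions can be constructed through contacts in two dimensions \cite{SST}. The gluing procedure in three dimensions is due to Feireisl \cite{F}. For arbitrary compact connected bodies, solutions in a generalised, dissipative sense are obtained in \cite{BFRZ}. Collisions have been excluded for a disk \cite{H}, for a ball above a plane \cite{HT1}, for several balls in $\R^3$ \cite{HS}, and for an ellipse in a planar channel \cite{BHPS}. Formal lubrication theory predicts the same for general curved surfaces \cite{Cox}. Some geometric restriction is to be expected, since a ball falling in a specially shaped cavity does reach the wall \cite{HT2}.

We prove two main results. Theorem \ref{thm:exist} gives global weak solutions of \eqref{eqQ}--\eqref{ic}. It removes all the assumptions of \cite{GRZ} listed above and uses no gluing. The new ingredient is Lemma \ref{lem:rigid}: an admissible velocity field is determined by its vorticity in the fluid, whatever the shapes of the solids and however they touch. Strong compactness of the velocity therefore follows from test functions supported in the fluid.

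Theorem \ref{thm:nocoll} excludes collisions for data of any size. As in \cite{H,HT1,HS,BHPS}, we test the momentum equation with a lubrication flow that opens the gaps. The energy does not control the nematic stresses against this flow. We show that $\sigma$ acts in a gap as an additional anisotropic viscosity, to which the test function has to be adapted. We also show that $\tau$ produces a repulsive force, and that this force absorbs the remaining errors. To our knowledge both theorems are new, in this geometric generality, even for Newtonian fluids.

Section \ref{sec2} contains the definition of weak solution and the statements. An approximate system is solved in Section \ref{sec3}, and the limit is taken in Section \ref{sec4}. Section \ref{sec5} treats collisions. The weak form of the momentum equation is derived in the Appendix.

\section{Weak solutions: notations and the main results}\label{sec2}

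We write $\|\cdot\|_p$ for the $L^p$ norm in space. The set $\cF=\{(t,x):t\ge0,\ x\in\cF(t)\}$ is relatively open in $[0,\infty)\times\R^3$. A \emph{rigid field} is a map $x\mapsto\ell+\omega\times x$. We often use the fact that two Sobolev functions which agree a.e.\ on a measurable set have the same gradient a.e.\ on that set. The data satisfy
\begin{equation}\label{data}
u_0\in L^2(\R^3;\R^3),\quad \dv u_0=0,\quad u_0=0\text{ a.e.\ on }\cS_0,\qquad Q_0\in H^1(\R^3;M).
\end{equation}
The values of $Q_0$ inside the solids serve only to encode the anchoring. For a divergence free field $\zeta$ put
\[
\cA(Q,\zeta)=\tau:\na\zeta+\Pi_k:\pa_k\big[S(\na\zeta,Q)\big]+W_Q:S(\na\zeta,Q).
\]
This is a polynomial in $(Q,\na Q)$ whose coefficients are linear in $\na\zeta,\na^2\zeta$. Its monomials are of the types
\begin{equation}\label{monom}
Q^\alpha\ \ (|\alpha|\le5),\qquad Q^\alpha\,\na Q\ \ (|\alpha|\le2),\qquad Q^\alpha\,\na Q\,\na Q\ \ (|\alpha|\le1).
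\end{equation}

\begin{lemma}\label{lem:A}
\textup{(i)} $\cA(Q,\zeta)=0$ a.e.\ on every open set on which $D(\zeta)=0$.

\textup{(ii)} If $Q$ and $\zeta$ are smooth and periodic, then over a period $\int\cA(Q,\zeta)=\int H(Q):(\zeta\cdot\na Q-S(\na\zeta,Q))$.
\end{lemma}

\begin{proof}
In (i), $A=\na\zeta$ is skew and locally constant. Hence $\cA=W_Q:[A,Q]+\Pi_k:([A,\pa_kQ]+A_{kl}\pa_lQ)$. This vanishes, as one sees by differentiating \eqref{hypW} along $R=e^{sA}$. For (ii), let $V=S(\na\zeta,Q)-\zeta\cdot\na Q$. Then $\Pi_k:\pa_kV+W_Q:V=\cA-\dv(W\zeta)$, and we integrate.
\end{proof}

\begin{defin}\label{def}
A triple $(X,u,Q)$, with $X=(X_1,\dots,X_N)$, is a \emph{global weak solution} of \eqref{eqQ}--\eqref{ic} if the following hold.
\begin{enumerate}
\item The functions $h_i,\OO_i$ are Lipschitz on $[0,\infty)$, $X_i(0)=\mathrm{id}$, and $|\cS_i(t)\cap\cS_j(t)|=0$ for $0\le i<j\le N$ and all $t$. Moreover $\dv u=0$, $Q(0)=Q_0$, $H\in L^2(\cF)$, and
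\begin{gather*}
u\in L^\infty(0,\infty;L^2(\R^3))\cap L^2(0,\infty;H^1(\R^3)),\\
Q\in L^\infty(0,\infty;H^1(\R^3;M))\cap C([0,\infty);L^2(\R^3;M)).
\end{gather*}
\item For $0\le i\le N$, we have $u=U_i$ for a.e.\ $t$ and a.e.\ $x\in\cS_i(t)$. Also $Q(t,X_i(t,y))=\OO_i(t)Q_0(y)\OO_i(t)^\top$ for all $t$ and a.e.\ $y\in\cS_i(0)$.
\item In the sense of distributions on $(0,\infty)\times\R^3$,
\begin{equation}\label{wQ}
\pa_tQ+u\cdot\na Q-S(\na u,Q)=\Gamma\,1_\cF H .
\end{equation}
\item Let $\zeta\in C_c^\infty([0,\infty)\times\Omega;\R^3)$ be divergence free, with $D(\zeta)=0$ in a neighbourhood of the complement of $\cF$. Then
\begin{equation}\label{wu}
\int_0^\infty\!\!\int_\Omega\big[\rho u\cdot(\pa_t\zeta+u\cdot\na\zeta)-2\mu D(u):D(\zeta)-\cA(Q,\zeta)\big]=-\int_\Omega\rho(0)u_0\cdot\zeta(0).
\end{equation}
\item Let $E(t)=\frac12\int_\Omega\rho|u|^2+\int_{\cF(t)}W(Q,\na Q)$, and let $E_0$ be the same quantity for the data. For a.e.\ $t$,
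\begin{equation}\label{energy}
E(t)+2\mu\int_0^t\!\!\int_\Omega|D(u)|^2+\Gamma\int_0^t\!\!\int_{\cF(s)}|H|^2\le E_0 .
\end{equation}
\end{enumerate}
\end{defin}

For Lipschitz boundaries, (2) gives \eqref{bc} in the sense of traces. By interior elliptic regularity $Q$ is in $L^2_tH^2_x$ locally in $\cF$. So $\cA(Q,\zeta)$ is integrable, by \eqref{monom} and Lemma \ref{lem:A}(i).

\begin{theorem}\label{thm:exist}
Let $\Omega$ and the solids be as in the Introduction, let $\xi\in\R$, and assume \eqref{hypW} and \eqref{data}.
\begin{enumerate}
\item[(i)] The system \eqref{eqQ}--\eqref{ic} has a global weak solution.
\item[(ii)] Let $(X^n,u^n,Q^n)$ be global weak solutions with the same initial solids and with data converging to $(u_0,Q_0)$ in $L^2\times H^1$. Then a subsequence converges to a global weak solution with data $(u_0,Q_0)$. For every $T$, the convergence is uniform on $[0,T]$ for $X^n$ and strong in $L^2((0,T)\times\Omega)$ for $u^n$ and $Q^n$, whether or not contacts occur.
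\end{enumerate}
\end{theorem}

Suppose now that the solids have $C^2$ boundaries, and let $\nu_i$ be the outer unit normal of $\cS_i$. Near a contact point $p\in\cS_i\cap\cS_j$, both boundaries are graphs over the common tangent plane. The contact is \emph{non-degenerate} if the width of the gap between the graphs has positive definite Hessian at $p$. A configuration \emph{can be opened} if there are vectors $z_0=0,z_1,\dots,z_N\in\R^3$ such that
\begin{equation}\label{open}
(z_j-z_i)\cdot\nu_i(p)>0\qquad\text{whenever }p\in\cS_i\cap\cS_j,\ i\ne j .
\end{equation}
Let $r_\Omega>0$ be such that $\pa\Omega$ has an interior and an exterior tangent ball of radius $r_\Omega$ at each point.

\begin{theorem}\label{thm:nocoll}
In addition, assume that the solids are initially disjoint, and that their boundaries and the traces of $Q_0$ on them are of class $C^\infty$. Let $(X,u,Q)$ be any global weak solution.
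\begin{enumerate}
\item[(i)] If there is a first time of contact $T_*<\infty$, then either some contact at time $T_*$ is degenerate, or the configuration at time $T_*$ cannot be opened.
\item[(ii)] Suppose that the colloids are convex, that their principal curvatures exceed $1/r_\Omega$, and that $\sum_{i\ge1}\diam\cS_i\le r_\Omega$. Then $\dist(\cS_i(t),\cS_j(t))>0$ for all $t\ge0$ and $0\le i<j\le N$.
\end{enumerate}
\end{theorem}

Any finite family of smooth convex bodies of positive curvature, for instance ellipsoids, satisfies the hypotheses of (ii) when scaled down sufficiently. If the anchorings of two solids are incompatible, their separation is even uniform in time, and convexity is not needed.

\begin{proposition}\label{prop:unif}
Let $\pa\cS_i(0)$ and $\pa\cS_j(0)$, $i\ne j$, be of class $C^2$, and let the traces $Q^i,Q^j$ of $Q_0$ on them be continuous. Suppose that $RQ^i(y)R^\top\ne Q^j(y')$ whenever $R\in SO(3)$ and $R\nu_i(y)=-\nu_j(y')$. Then every global weak solution satisfies
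\[
\inf_{t\ge0}\dist(\cS_i(t),\cS_j(t))\ge C^{-1}\exp\Big(-C\sup_{t\ge0}\|\na Q(t)\|_{L^2(\R^3)}^2\Big)>0,
\]
where $C$ depends only on the two shapes and the two traces.
\end{proposition}

This applies, for example, to homeotropic anchorings $s_i(\nu_i\otimes\nu_i-I/3)$ with $s_i\neq s_j$.

\begin{remark}
(a) In the setting of \cite{GRZ}, Proposition \ref{prop:H2} below gives $Q\in L^2(0,T;H^2\cap H^1_0(\cF(t)))$, times of contact included. Then $\int\cA(Q,\zeta)=\int_{\cF(t)}(\tau+\sigma):\na\zeta$. So \eqref{wu} is the momentum identity of \cite{GRZ}, written for smooth test functions and with $2\mu$ in place of $\mu$.

(b) If $\xi=0$ and $Q_0=0$, our construction gives $Q\equiv0$. Conversely, for $\xi=0$ a Newtonian weak solution is a solution with $Q\equiv0$. Both theorems thus contain the Navier--Stokes case.

(c) We do not claim uniqueness, and weak anchoring is not treated. As in \cite{F,GRZ}, the weak formulation does not select a contact law.
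\end{remark}

\section{Approximate solutions}\label{sec3}

Fix an open cube $\cB$ containing all points at distance at most $1+\diam\Omega$ from $\Omega$, and let $\T$ be the corresponding torus. Functions on $\T$ are regarded as periodic functions on $\R^3$. We multiply $Q_0$ by a cut-off supported in $\cB$ and equal to $1$ near $\overline\Omega$. This changes only the stationary values of $Q$ away from $\overline\Omega$, which are restored at the end. In this section and in Section \ref{sec:limit}, integrals over $\cS_0$ are taken over $\cB\setminus\Omega$.

Let $P_n$ be the projection onto the Fourier modes $|k|_\infty\le n$, and let $V_n$ be the space of divergence free fields in its range. We look for $u^n(t)\in V_n$, an $M$-valued $Q^n(t)=P_nQ^n(t)$, a density $\rho^n$ and rigid motions $X_i^n$. Put $\cS_i^n(t)=X_i^n(t,\cS_i(0))$, $\cS_0^n=\cS_0$ and $U_0^n=0$. For $i\ge1$, let $U_i^n$ be the $L^2(\cS_i^n(t))$-orthogonal projection of $u^n$ onto the rigid fields. Set
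\[
\chi^n=\min\Big\{1,\ n\dist\Big(\cdot,\bigcup_{i=0}^N\cS_i^n(t)\Big)\Big\}\ \text{ in }\cB,\qquad H^n=\mathcal LQ^n-P_nf_b'(Q^n).
\]
The approximate system is
\begin{gather}
\pa_tQ^n=P_n\big(S(\na u^n,Q^n)-u^n\cdot\na Q^n+\Gamma\chi^nH^n\big),\label{aQ}\\
\pa_t\rho^n+u^n\cdot\na\rho^n=0,\qquad \pa_tX_i^n=U_i^n(t,X_i^n),\label{aX}
\end{gather}
together with, for all $v\in V_n$,
\begin{multline}\label{au}
\int_{\T}\Big[\rho^n(\pa_tu^n+u^n\cdot\na u^n)\cdot v+2\mu D(u^n):D(v)+H^n:\big(v\cdot\na Q^n-S(\na v,Q^n)\big)\Big]\\
+n\sum_{i=0}^N\int_{\cS_i^n(t)}(u^n-U_i^n)\cdot v=0 .
\end{multline}
The initial values are $P_nu_0$, $P_nQ_0$, $\rho(0)$ and $X^n_i(0)=\mathrm{id}$. The scheme has three ingredients.
\begin{itemize}
\item Rigidity is enforced by the penalisation of Bost, Cottet and Maitre \cite{BCM}, in which the approximate bodies keep their shape.
\item The molecular field is projected as in \cite{ADL,GRZ}, which preserves the energy balance.
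\item As for the director in \cite{BN}, the order parameter is extended through the solids by transport. Here this is achieved by switching off the mobility. Since $S(A,Q)=AQ-QA$ for skew $A$, the extension then rotates with each solid.
\end{itemize}

\begin{theorem}\label{thm:approx}
The system \eqref{aQ}--\eqref{au} has a solution on $[0,\infty)$, and
\begin{multline}\label{aen}
\frac{d}{dt}\int_{\T}\Big(\frac12\rho^n|u^n|^2+W(Q^n,\na Q^n)\Big)+\int_{\T}\big(2\mu|D(u^n)|^2+\Gamma\chi^n|H^n|^2\big)\\
+n\sum_{i=0}^N\int_{\cS_i^n}|u^n-U_i^n|^2=0 .
\end{multline}
For every divergence free $\zeta\in C^\infty([0,T]\times\T)$,
\begin{multline}\label{cons}
\frac d{dt}\int_{\T}\rho^nu^n\cdot\zeta=\int_{\T}\big[\rho^nu^n\cdot(\pa_t\zeta+u^n\cdot\na\zeta)-2\mu D(u^n):D(\zeta)-\cA(Q^n,\zeta)\big]\\
-n\sum_{i=0}^N\int_{\cS_i^n}(u^n-U_i^n)\cdot\zeta+\eps_n'(t),
\end{multline}
where $\sup_{[0,T]}|\eps_n|\le C_\zeta n^{-1/6}$.
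\end{theorem}

\begin{proof}
\step{Step 1: Local solution.}
We replace the unknown $\rho^n$ by the flow $Y\in\mathrm{id}+C(\T;\R^3)$ of $u^n$, and read $\int\rho^nf$ as $\int\rho(0)\,f\circ Y$. We pull back integrals over $\cS^n_i$ to $\cS_i(0)$. All terms are then locally Lipschitz functions of $(u^n,Q^n,X^n,Y)$. On the open set where the mass form $\int\rho(0)|v\circ Y|^2$ is positive definite on $V_n$, the system is an ordinary differential equation, and the Picard--Lindel\"of theorem applies. Along a solution $Y$ is a volume preserving diffeomorphism. Hence $\rho^n=\rho(0)\circ Y^{-1}$ solves \eqref{aX}, and the mass form is at least $(\min\rho(0))\|v\|_2^2$.

\step{Step 2: Energy balance.}
We have $\frac d{dt}\int W=-\int H^n:\pa_tQ^n$. Inserting \eqref{aQ} and adding \eqref{au} with $v=u^n$ gives \eqref{aen}. Since $W\ge\frac\lambda4|\na Q|^2+\frac c8|Q|^4-C$, the norms $\|u^n\|_2$ and $\|Q^n\|_{H^1}$ are bounded uniformly in $t$ and $n$. So are the coefficients of $U_i^n$, because $|\cS_i(0)|>0$. For fixed $n$, all time derivatives in Step 1 therefore stay bounded, and the solution is global.

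\step{Step 3: Consistency.}
Let $n'=\lfloor\sqrt n\rfloor$ and $v=P_{n'}\zeta$. Then $\|v-\zeta\|_{C^2([0,T]\times\T)}\le C_\zeta n^{-2}$. We insert $v$ in \eqref{au} and use \eqref{aX} and Lemma \ref{lem:A}(ii). This gives \eqref{cons} with $v$ in place of $\zeta$ and with the error
\[
\int_{\T}g:(1-P_n)\big(S(\na v,Q^n)-v\cdot\na Q^n\big),\qquad g=f_b'(Q^n).
\]
By Step 2, $g$ is bounded in $L^2\cap W^{1,6/5}$ and $S(\na v,Q^n)$ is bounded in $W^{1,3/2}\subset H^{1/2}$. So the term containing $S$ is $O(n^{-1/2})$.

The function $(1-P_n)(v\cdot\na Q^n)$ is bounded in $L^2$. Its spectrum lies in $\Sigma_n=\{n<|k|_\infty\le n+n'\}$, which has at most $Cn^{5/2}$ points. By the H\"older and Hausdorff--Young inequalities,
\[
\|\hat g\|_{\ell^2(\Sigma_n)}\le Cn^{-1}(\#\Sigma_n)^{1/3}\|\widehat{\na g}\|_{\ell^6}\le Cn^{-1/6}\|\na g\|_{6/5}.
\]
The error is thus $O(n^{-1/6})$, uniformly in time. Finally we integrate in time and replace $v$ by $\zeta$. By \eqref{monom} and the Bernstein bound $\|Q^n\|_\infty\le Cn^{1/2}$, this costs $O(n^{-1})$.
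\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec4}

\subsection{The vorticity in the fluid determines the velocity}

\begin{lemma}\label{lem:rigid}
Let $v\in H^1(\R^3;\R^3)$ be divergence free and compactly supported. Let $A_1,\dots,A_m$ be bounded measurable sets. Suppose that $v$ agrees a.e.\ on each $A_k$ with a rigid field $r_k$, and that $\curl v=0$ a.e.\ outside $\bigcup_kA_k$. Then $v=0$.
\end{lemma}

\begin{proof}
After merging sets, we may assume that the fields $r_k=\ell_k+\omega_k\times x$ are distinct. The zero set of a nonzero rigid field is empty or a line. Hence $Z=\bigcup_{k\ne l}\{r_k=r_l\}$ is a finite union of lines. The sets $A_k$ are therefore disjoint up to null sets, and $\curl v=2\sum_k\omega_k1_{A_k}$.

Fix $k$ and $\phi\in C_c^\infty(\R^3\setminus Z)$. The function
\[
g=\phi\prod_{l\ne k}\frac{\min\{1,|v-r_l|\}}{\min\{1,|r_k-r_l|\}}
\]
belongs to $H^1(\R^3)$. It equals $\phi$ a.e.\ on $A_k$ and vanishes a.e.\ on every other $A_l$. Therefore
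\begin{equation}\label{rig}
0=\int_{\R^3}\curl v\cdot\na g=2\int_{A_k}\omega_k\cdot\na\phi .
\end{equation}
Suppose that $\omega_k\ne0$. The set $Z'=Z+\R\omega_k$ is a finite union of planes and lines. Let $\psi\ge0$ be smooth, constant in the direction $\omega_k$, and zero near $Z'$. In \eqref{rig} take $\phi=(\omega_k\cdot x)\psi$, multiplied by a cut-off equal to $1$ near $\overline{A_k}$. We obtain $\int_{A_k}\psi=0$. Since $Z'$ is closed and null, it follows that $|A_k|=0$.

Thus $\curl v=0$ a.e., and $\|\na v\|_2^2=\|\curl v\|_2^2+\|\dv v\|_2^2=0$.
\end{proof}

In the next lemma, $X(t)$ is a continuous path of rigid motions whose colloids lie in $\cB$. For $i\ge1$, let $e_i(t,v)$ be the distance in $L^2(\cS_i(t))$ from $v$ to the rigid fields. Let $e_0(t,v)=\|v\|_{L^2(\cB\setminus\Omega)}$.

\begin{lemma}\label{lem:ehr}
Given $t_0$ and $\eps>0$, there are $J\in\mathbb N$ and $\psi_1,\dots,\psi_J\in C_c^\infty(\cF(t_0);\R^3)$ such that, for $|t-t_0|<1/J$ and all divergence free $v\in H^1(\T)$,
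\[
\|v\|_2\le\eps\|v\|_{H^1}+J\sum_{k\le J}\Big|\int v\cdot\curl\psi_k\Big|+J\sum_{i=0}^Ne_i(t,v).
\]
\end{lemma}

\begin{proof}
Choose $(\psi_k)$ dense in $L^2(\cF(t_0))$. Suppose that for each $J$ the inequality fails for some $t_J$ and $v_J$ with $\|v_J\|_2=1$. Then $\|v_J\|_{H^1}\le1/\eps$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a divergence free $v$ with $\|v\|_2=1$. The limit vanishes a.e.\ on $\cB\setminus\Omega$, and $\curl v=0$ in $\cF(t_0)$.

Moreover $v_J\circ X_i(t_J)\to v\circ X_i(t_0)$ in $L^2(\cS_i(0))$, and the rigid fields realising $e_i(t_J,v_J)\to0$ are bounded. So $v$ agrees a.e.\ on $\cS_i(t_0)$ with a rigid field. Lemma \ref{lem:rigid}, applied to $1_\cB v$, gives $v=0$. This is a contradiction.
\end{proof}

\subsection{Pass to the limit as $n\to\infty$}\label{sec:limit}
We work on an arbitrary interval $[0,T]$ and take diagonal subsequences. By \eqref{aen},
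\begin{gather*}
u^n\rightharpoonup u\ \text{ weakly in }L^2(0,T;H^1)\text{ and weakly* in }L^\infty(0,T;L^2),\\
Q^n\rightharpoonup Q\ \text{ weakly* in }L^\infty(0,T;H^1),\qquad \chi^nH^n\rightharpoonup\overline H\ \text{ weakly in }L^2((0,T)\times\T).
\end{gather*}
The rigid motions converge uniformly to Lipschitz paths $X_i$, and their velocities converge weakly*.

\step{Step 1: The solids and the density.}
Let $\varphi_i^n$ and $\varphi_i$ be the indicator functions of $\cS_i^n(t)$ and $\cS_i(t)$. Rigid motions act continuously on $L^1$, so
\begin{equation}\label{symdiff}
\sup_{t\le T}|\cS_i^n(t)\,\triangle\,\cS_i(t)|\to0 .
\end{equation}
By \eqref{aen}, $\varphi_i^n(u^n-U_i^n)\to0$ in $L^2$. Hence $u=U_i$ a.e.\ on $\cS_i(t)$ for $i\ge1$, and $u=0$ a.e.\ on $\cB\setminus\Omega$. It follows that $\varphi_1,\dots,\varphi_N$ and $1_\Omega$ solve $\pa_t\theta+\dv(\theta u)=0$ in $(0,T)\times\R^3$.

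We use the renormalisation theorem of DiPerna and Lions \cite[Section II]{DL}: if $u\in L^1(0,T;W^{1,1}_{loc})$ is divergence free, then the square of a bounded solution of this equation is again a solution. By polarisation, so is the product of two bounded solutions. Thus $|\cS_i(t)\cap\cS_j(t)|$ and $|\cS_i(t)\cap\Omega|$ are constant for $i,j\ge1$. The solids therefore do not overlap. In particular each colloid meets $\Omega$, so $\cS^n_i(t)\subset\cB$ for $i\ge1$ and large $n$.

The densities $\rho^n$ are bounded, and $\pa_t\rho^n$ is bounded in $L^\infty(0,T;H^{-1})$. So $\rho^n$ converges in $C([0,T];H^{-1})$ to a bounded solution of the same transport equation on $\T$, with initial value $\rho(0)$. The function $\rho=1+\sum_{i\ge1}(\rho_i-1)\varphi_i$ is another such solution. Squaring the difference shows that the two coincide. Since $\|\rho^n(t)\|_2=\|\rho(0)\|_2=\|\rho(t)\|_2$, we get $\rho^n(t)\to\rho(t)$ in $L^p$ for all $t$ and all $p<\infty$.

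\step{Step 2: The $Q$-tensor equation.}
The terms $S(\na u^n,Q^n)$ and $u^n\cdot\na Q^n$ are bounded in $L^2(0,T;L^{6/5})$. Hence $\pa_tQ^n$ is bounded in $L^2(0,T;H^{-1})$. The Aubin--Lions--Simon lemma \cite{S} gives
\begin{equation}\label{QL5}
Q^n\to Q\quad\text{in }C([0,T];L^5(\T)).
\end{equation}
In particular $H^n\to H(Q)$ in distributions. On a compact subset of $\cF$ we have $\chi^n=1$ for large $n$, so $\overline H=H(Q)$ in $\cF$. Since $\chi^n=0$ on $\cS^n_i$, \eqref{symdiff} gives $\overline H=0$ a.e.\ on the solids. We can now pass to the limit in \eqref{aQ}, writing $u^n\cdot\na Q^n=\pa_k(u^n_kQ^n)$, and obtain \eqref{wQ}.

It follows that $Q\in W^{1,6/5}_{loc}$ in space and time. Put $\widehat Q(t,y)=\OO_i^\top Q(t,X_i(t,y))\OO_i$. The chain rule gives
\[
\pa_t\widehat Q=\OO_i^\top\big[\pa_tQ+U_i\cdot\na Q-S(\na U_i,Q)\big](t,X_i(t,y))\,\OO_i .
\]
We have $u=U_i$ and $\na u=\na U_i$ a.e.\ on $\cS_i(t)$. So the right-hand side vanishes for a.e.\ $y\in\cS_i(0)$. This proves condition (2) of Definition \ref{def}.

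\step{Step 3: The elastic terms.}
On compact subsets of $\cF$, both $H^n$ and $P_nf_b'(Q^n)$ are bounded in $L^2$ for large $n$. Hence so is $\LL^{kl}\pa_k\pa_lQ^n$. By interior elliptic estimates, $Q^n$ is bounded in $L^2(I;H^2(B))$ for every interval $I$ and ball $B$ with $\overline{I\times B}\subset\cF$. Interpolating with \eqref{QL5}, we get $\na Q^n\to\na Q$ in $L^2(I;L^3(B))$. By \eqref{monom} and Lemma \ref{lem:A}(i),
\begin{equation}\label{Aconv}
\cA(Q^n,\zeta)\to\cA(Q,\zeta)\quad\text{in }L^1
\end{equation}
on any time interval over which $D(\zeta)$ is supported in a compact subset of $\cF$.

\step{Step 4: Strong convergence of the velocity.}
Fix $\eps>0$ and $t_0\in[0,T]$, and take the $\psi_k$ from Lemma \ref{lem:ehr}. Let $I\subset[0,T]$ be a neighbourhood of $t_0$ on which the lemma applies, so short that $\overline I\times\supp\psi_k\subset\cF$ for all $k\le J$.

We use \eqref{cons} on $I$ with $\zeta=\curl\psi_k$. The penalty term vanishes for large $n$, and the first integral on the right is bounded in $L^1(I)$ by Step 3. So $\int\rho^nu^n\cdot\zeta-\eps_n$ is bounded in $W^{1,1}(I)$, and hence precompact in $L^2(I)$. Since $\rho^n\to1$ strongly on $I\times\supp\zeta$, we conclude that
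\[
\int(u^n-u)\cdot\curl\psi_k\to0\quad\text{in }L^2(I).
\]
Next, $e_0(t,u^n-u)\to0$ in $L^2(0,T)$ by \eqref{aen}. For $i\ge1$,
\[
e_i(t,u^n-u)\le\|u^n-U_i^n\|_{L^2(\cS_i^n(t))}+|\cS_i(t)\setminus\cS_i^n(t)|^{1/3}\|u^n-U_i^n\|_{L^6(\cS_i(t))},
\]
which also tends to $0$ in $L^2(0,T)$. We split $[0,T]$ into finitely many disjoint intervals, each contained in such an $I$, and apply Lemma \ref{lem:ehr} to $u^n-u$. This gives
\[
\limsup_n\|u^n-u\|_{L^2(0,T;L^2)}\le\eps\sup_n\|u^n-u\|_{L^2(0,T;H^1)}.
\]
As $\eps$ is arbitrary, $u^n\to u$ in $L^2((0,T)\times\T)$.

\step{Step 5: Momentum equation and energy inequality.}
Let $\zeta$ be as in Definition \ref{def}(4), and choose $T$ beyond its support. There is $\delta>0$ such that, for $i\ge1$ and all $t$, $D(\zeta(t))=0$ on the $\delta$-neighbourhood of $\cS_i(t)$. This neighbourhood is connected, so $\zeta(t)$ is a single rigid field on it. It contains $\cS_i^n(t)$ for large $n$. By the definition of $U_i^n$, the penalty term in \eqref{cons} then vanishes. Steps 1, 3 and 4 let us pass to the limit in the other terms, and \eqref{wu} follows.

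For a.e.\ $t$ the kinetic energies converge along a subsequence. The other terms in the integrated form of \eqref{aen} are weakly lower semicontinuous, by \eqref{QL5}, \eqref{hypW} and $(\chi^n)^2\le\chi^n$. The initial energies converge. By condition (2) and frame indifference, the integral of $W$ over each solid does not depend on time. Subtracting these integrals gives \eqref{energy}, and with it the global bounds in condition (1). Extending $u$ by $0$ and $Q$ by $Q_0$ outside $\Omega$ proves part (i).

\step{Step 6: Proof of part (ii).}
A sequence of weak solutions obeys the bounds used above, by \eqref{energy} and condition (2). After the cut-off of Section \ref{sec3}, it satisfies \eqref{aQ} and \eqref{aX} with $P_n$ replaced by the identity and $\chi^n$ by $1_{\cF^n}$. It also satisfies $u^n=U_i^n$ on $\cS^n_i$. For large $n$, the test functions of Steps 4 and 5 are admissible in \eqref{wu}, the former after multiplication by an element of $C_c^\infty$ of the interior of $I$. So \eqref{wu} replaces \eqref{cons}, with no penalty term and no error, and Steps 1--5 apply. \qed

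\subsection{Regularity up to the boundary}
The following weighted estimate is used here and again in Section \ref{sec5}.

\begin{lemma}\label{lem:weight}
Let $G$ be a bounded open set, $q\in H^1_0(G;M)$ and $f=\LL^{kl}\pa_k\pa_lq\in L^2(G)$. Let $g$ be Lipschitz, with $\inf_G g>0$. Suppose that $|\na g|^2\le C_0g$ in $G$ and $\|q/g^2\|_2\le C_0\|\na(q/g)\|_2$. Then
\[
\|q/g^2\|_2+\|\na(q/g)\|_2\le C(C_0,\LL)\,(\|f\|_2+\|q\|_2).
\]
\end{lemma}

\begin{proof}
Test the equation with $q/g^2$ and express the result in terms of $q/g$. The cross terms cancel by the symmetry of $\LL$. Thus
\[
\lambda\|\na(q/g)\|_2^2\le\|f\|_2\|q/g^2\|_2+C\int_G|q|^2g^{-3}\le\|f\|_2\|q/g^2\|_2+C\|q/g^2\|_2^{3/2}\|q\|_2^{1/2},
\]
and Young's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:H2}
If the solids have $C^2$ boundaries and $Q_0$ vanishes on the solids, then every weak solution satisfies $Q(t)\in H^1_0(\cF(t))$ and $\|Q(t)\|_{H^2(\cF(t))}\le C(1+\|H(t)\|_{L^2(\cF(t))})$ for a.e.\ $t$.
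\end{proposition}

\begin{proof}
Let $d_i=\dist(\cdot,\cS_i(t))$ and $\delta=\min_{i\ne j}(d_i+d_j)$. For some fixed $r>0$ and a.e.\ $x\in\cF(t)$, the ball of radius $r$ centred at $x-(d_i+r)\na d_i$ lies in $\cS_i(t)$. These balls do not overlap, so $2r\le r|\na d_i-\na d_j|+d_i+d_j$. Since $|\na d_i|=1$, it follows that $|\na\delta|^2\le4\delta/r$.

For $z\in H^1(\R^3)$ vanishing on all solids, Hardy's inequality outside each single solid gives $\|z/d_i\|_{L^2(\cF(t))}\le C\|\na z\|_2$, with $C$ independent of $t$. In particular such $z$ belong to $H^1_0(\cF(t))$. We apply Lemma \ref{lem:weight} with $g=\delta+\eps$ and let $\eps\to0$. With $f=\LL^{kl}\pa_k\pa_lQ$, this gives $\|f\|_2+\|Q/\delta^2\|_2\le C(1+\|H\|_2)$ on $\cF(t)$.

For $x\in\cF(t)$, the ball $B=B(x,\delta(x)/4)$ meets at most one solid, and $\frac12\le\delta/\delta(x)\le\frac32$ on it. The rescaled $H^2$ estimate for the Dirichlet problem near a $C^2$ boundary gives
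\[
\|\na^2Q\|_{L^2(\frac12B\cap\cF(t))}\le C\big(\|f\|_{L^2(B\cap\cF(t))}+\|Q/\delta^2\|_{L^2(B\cap\cF(t))}\big).
\]
We square and sum over a Whitney-type cover by the balls $\frac12B$, chosen so that the balls $B$ have bounded overlap.
\end{proof}

\section{Proof of Theorem \ref{thm:nocoll} and Proposition \ref{prop:unif}}\label{sec5}

\subsection{Exclude a first contact}
We prove Theorem \ref{thm:nocoll}(i) by contradiction. Suppose that all contacts at time $T_*$ are non-degenerate and that \eqref{open} holds. We work on $I=(t_0,T_*)$ with $t_0$ close to $T_*$. Constants may depend on the solution but not on $t\in I$. Recall that the velocities of the solids, $\|u\|_2$ and $\|Q\|_{H^1}$ are bounded.

\step{Step 1: Geometry of the gaps.}
Non-degenerate contact points are isolated, so there are finitely many. Each belongs to exactly two solids. Fix one of them, $p\in\cS_i(T_*)\cap\cS_j(T_*)$ with $i<j$. We usually omit the index $p$ from the objects attached to it.

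The signed distance to $\cS_j$, restricted to $\pa\cS_i$, has a non-degenerate minimum at $p$. By the implicit function theorem, this local minimum point and the minimal value $d$ depend smoothly on the configuration $X$ near $X(T_*)$. We take this point as the origin of a positively oriented orthonormal frame with $e_3=\nu_i$, also smooth in $X$. In a fixed neighbourhood of $p$, with coordinates $x=(x',x_3)$,
\[
\cS_i=\{x_3\le g_-(x')\},\quad \cS_j=\{x_3\ge g_+(x')\},\qquad g_-(0)=0,\quad g_+(0)=d,\quad\na g_\pm(0)=0 .
\]
The width of the gap is
\[
\gamma=g_+-g_-=d+\tfrac12x'\cdot\mathsf Bx'+O(|x'|^3)\simeq d+|x'|^2 ,
\]
where $\mathsf B$ is uniformly positive definite. On $I$ we have $d>0$, and $d\to0$ as $t\to T_*$. Differentiating the minimal value gives
\begin{equation}\label{ddot}
\dot d=e_3\cdot(U_j-U_i)\big|_{x=0}.
\end{equation}
For a small fixed $r>0$, set
\[
G=\{|x'|<r,\ g_-<x_3<g_+\},\qquad s=\frac{x_3-g_-}{\gamma},\qquad \varrho=\sqrt\gamma .
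\]
Let $G^+$ be the same set with $2r$ in place of $r$. Fix a smooth cut-off $0\le\eta(x')\le1$, supported in $|x'|<r$ and equal to $1$ for $|x'|\le r/2$. Direct integration gives, on $G$ and on $G^+$,
\begin{equation}\label{ints}
\int\varrho^{-3}\le C,\qquad\int\varrho^{-4}\simeq\log\frac1d,\qquad\int\varrho^{-5}\le Cd^{-1/2},\qquad\int\varrho^{-6}\simeq\frac1d .
\end{equation}

For a smooth function $f(x;X)$ on $G^+$, we write $f\in\cO^k$ if
\[
|\pa_{x'}^\alpha\pa_3^l\pa_X^\beta f|\le C_{\alpha l\beta}\,\varrho^{\,k-|\alpha|-2l-2|\beta|}\qquad\text{for all }\alpha,l,\beta .
\]
Orders add under multiplication. A function of $(x',X)$ that is smooth across $d=0$ and vanishes to order $k$ at $x'=0$ belongs to $\cO^k$. Moreover $d,x_3,g_\pm,\gamma\in\cO^2$, $\gamma^{-1}\in\cO^{-2}$ and $s\in\cO^0$. The symbol $\pa_t$ always denotes the derivative at a fixed point of physical space. Since $X$ is Lipschitz, $f\in\cO^k$ implies $|\pa_tf|\le C\varrho^{k-2}$.

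Let $Q_\pm(x')$ be the traces of $Q$ on the two graphs. They are smooth in $(x',X)$, by \eqref{bc}. Put $Q_*=Q_-(0)$, $m=Q_+(0)-Q_-(0)$ and
\begin{equation}\label{Qbar}
\overline Q=(1-s)Q_-+sQ_+=Q_*+sm+\cO^1,\qquad q=Q-\overline Q .
\end{equation}
Then $q$ vanishes on both graphs. Finally set
\[
\Lambda=\sum_p\log\frac1{d_p}\ge1,\qquad \cN^2=\Lambda+\|\na u\|_{L^2(\Omega)}^2+\|H\|_{L^2(\cF(t))}^2,\qquad Z=\frac{|m|}{\sqrt d},\qquad\cR=\cN+Z .
\]
We write $F_1\approx F_2$ if $|F_1-F_2|\le C(\cN\cR+\cR^{3/2})$ for a.e.\ $t\in I$. Such an error is at most $\eps Z^2+C_\eps\cN^2$ for every $\eps>0$.

\step{Step 2: The test function.}
We identify $\R^2$ with the plane $x_3=0$. Define a symmetric bilinear form on matrices, and a symmetric $2\times2$ matrix $\mathsf M\ge\mu I$, by
\[
\beta(A_1,A_2)=2\mu A_1^s:A_2^s+\Gamma^{-1}S(A_1,Q_*):S(A_2,Q_*),\qquad \mathsf My_1\cdot y_2=\beta(y_1\otimes e_3,y_2\otimes e_3).
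\]
The matrix $\mathsf M$ will be the effective viscosity in the gap. Let $\mathbf z=z_j-z_i$. By \eqref{open}, its component $\mathbf z_3$ is bounded below by a positive constant on $I$. Set
\[
\kappa=\frac{\mathbf z_3}{\tr(\mathsf M^{-1}\mathsf B)},\qquad\Phi=\kappa\,\mathsf M^{-1}\mathsf Bx',\qquad\Psi=(-\Phi_2,\ \Phi_1,\ \mathbf z_1x_2-\mathbf z_2x_1).
\]
Then $\kappa$ is a smooth positive function of $X$, and
\begin{equation}\label{Phi}
\dv\Phi=\mathbf z_3,\qquad\curl\Psi=\mathbf z,\qquad\mathsf M\Phi=\kappa\na\gamma+O(|x'|^2).
\end{equation}
Let $\vartheta(s)=3s^2-2s^3$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right. We construct a divergence free field $w$ which equals $z_k$ on each $\cS_k(t)$, and which near $p$ is
\begin{equation}\label{w}
w=z_i+\curl(\vartheta(s)\Psi)=z_i+\vartheta(s)\mathbf z+\vartheta'(s)\na s\times\Psi .
\end{equation}

Take fixed cut-offs $\psi_p$, equal to $1$ near $p$, with disjoint supports inside the coordinate neighbourhoods. We choose $r$ and $t_0$ so that $\psi_p=1$ on $G_p^+$. The field $\Psi-\frac12\mathbf z\times x$, with $x$ the position in physical space, is affine and curl free. It is therefore the gradient of a quadratic polynomial $\pi_p$, which we take smooth in $X$. For $k\ge1$, put $\Psi^k=\frac12z_k\times x+\sum\na(\psi_p\pi_p)$. The sum runs over the contacts at which $k$ is the larger index.

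Let $\theta_{k,p}$ be $\vartheta(s)$, $1-\vartheta(s)$ or $0$, according as $k$ is the larger index at $p$, the smaller index, or neither. The solids at time $T_*$ cut the closed set $\supp(1-\sum_p\psi_p)$ in disjoint closed pieces. Choose a fixed smooth $\tilde\theta_k$ equal to $1$ near the $k$-th piece and to $0$ near the others. Then
\[
w=\curl\sum_{k\ge1}\Big(\sum_p\psi_p\theta_{k,p}+\Big(1-\sum_p\psi_p\Big)\tilde\theta_k\Big)\Psi^k
\]
has the required properties when $t_0$ is close to $T_*$. Outside the gaps $G_p$, the functions $w,\na w,\pa_tw$ are bounded uniformly on $I$. In $G$, \eqref{w} gives
\begin{equation}\label{wexp}
w=-\vartheta'(s)\frac\Phi\gamma+\cO^0,\qquad\na w=A+\cO^{-2},\qquad\text{where }K=-\eta\,\vartheta'(s)\frac\Phi\gamma,\quad A=\pa_3K\otimes e_3 .
\end{equation}
In particular $\|w\|_2\le C$, and $|\na w|+|\pa_tw|\le C\varrho^{-3}$ in $G$.

On compact subintervals of $I$, the field $w$ is Lipschitz in $(t,x)$. Replace $\vartheta(s)$ by $\vartheta(\frac{s-\eps}{1-2\eps})$ and then mollify in $(t,x)$. This gives smooth divergence free fields $\zeta$, equal to $z_k$ near $\cS_k(t)$, which converge to $w$ weakly* in $W^{1,\infty}$. For these fields $S(\na\zeta,Q)$ has compact support in the fluid, so $\int\cA(Q,\zeta)=\int(\tau:\na\zeta-H:S(\na\zeta,Q))$. The functions $|u|^2$, $\na u$, $\tau$ and $|H|(1+|Q|^2)$ are integrable. So we may pass to the limit in \eqref{wu}, and obtain in $\cD'(I)$
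\begin{equation}\label{main}
\frac d{dt}\int_\Omega\rho u\cdot w=\int_{\cF(t)}\Big[u\cdot(\pa_tw+u\cdot\na w)-\tau:\na w+H:S(\na w,Q)-2\mu D(u):D(w)\Big].
\end{equation}
The part of the integral outside the gaps is $O(\cN)$. We now estimate the contribution of one gap. Norms are taken over $G$ unless stated otherwise.

\step{Step 3: Weighted bounds.}
If $f$ vanishes on the lower graph, then Poincar\'e's inequality on vertical segments gives $\|f/\gamma\|_2\le\|\pa_3f\|_2$, on $G$ and on $G^+$.

The function $\pa_3\overline Q$ is the vertical mean of $\pa_3Q$, and $\na'\overline Q\in\cO^{-1}$. Hence $\|q\|_{H^1(G^+)}\le C$. Since $\pa_3^2\overline Q=0$, \eqref{Qbar} gives
\begin{equation}\label{dQbar}
|\na\overline Q|+|\pa_t\overline Q|\le C(|m|\varrho^{-2}+\varrho^{-1}),\qquad|\na^2\overline Q|\le C(|m|\varrho^{-3}+\varrho^{-2}).
\end{equation}
By \eqref{ints} and the definition of $H$, it follows that $\|\LL^{kl}\pa_k\pa_lq\|_{L^2(G^+)}\le C\cR$.

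We multiply $q$ by a cut-off in $x'$ equal to $1$ on $G$, so as to obtain an element of $H^1_0(G^+)$. We apply Lemma \ref{lem:weight} with $g=\gamma$, and Sobolev's inequality to the extensions by zero. This yields
\begin{equation}\label{qest}
\|\na q\|_2+\|q/\gamma\|_2+\|q\|_6\le C,\qquad\|\na q/\gamma\|_2+\|q/\gamma^2\|_2+\|q/\gamma\|_6\le C\cR .
\end{equation}
Let $\Xi=|Q-Q_*|+|Q-Q_*|^2$. Then $|S(A_1,Q)-S(A_1,Q_*)|\le C|A_1|\,\Xi$ for every matrix $A_1$. We claim that
\begin{equation}\label{basic}
\|1/\gamma\|_2+\|u/\gamma\|_2+\|Q/\gamma\|_2\le C\cN,\qquad\|\na Q/\varrho\|_2+\|\varrho^{-3}\,\Xi\|_2\le C\cR .
\end{equation}
For $u$, apply Poincar\'e's inequality to $u-U_i$. The bounds for $Q$ and $\na Q$ follow from \eqref{ints}, \eqref{dQbar} and \eqref{qest}. For the last bound, use $\Xi\le C(|m|+\varrho+|q|+|q|^2)$ and
\[
\|\varrho^{-3}|q|^2\|_2\le\|q/\gamma\|_6\|q/\varrho\|_3\le\|q/\gamma\|_6\|q/\gamma\|_2^{1/2}\|q\|_6^{1/2}\le C\cR .
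\]
In particular the inertial terms are errors:
\begin{equation}\label{inertia}
\Big|\int_Gu\cdot(\pa_tw+u\cdot\na w)\Big|\le C\big(\|u/\gamma\|_2+\|u/\gamma\|_2^2\big)\le C\cN^2 .
\end{equation}

\step{Step 4: The stress $\tau$ is repulsive.}
Let $\cD_k=(\pa_kw)\cdot\na$, so that $-\tau:\na w=\cD_kQ:\Pi_k$. By \eqref{wexp}, $w'\in\cO^{-1}$ and $w_3\in\cO^0$. Hence $\cD_3$ lowers the order by $4$, while $\cD_1$ and $\cD_2$ lower it by $3$.

The part of $\Pi_k$ containing $\mathbb K^k$ contributes at most $C\|\na Q/\varrho\|_2\|Q/\gamma\|_2$. Inserting the cut-off $\eta$ costs $O(1)$. Therefore
\[
-\int_G\tau:\na w\approx\cT(Q,Q),\qquad\cT(F_1,F_2)=\int_G\eta\,\cD_kF_1:\LL^{kl}\pa_lF_2 .
\]
The three terms that contain $q$ are errors:
\begin{align*}
|\cT(q,q)|&\le C\|\na q/\gamma\|_2^{3/2}\|\na q\|_2^{1/2}\le C\cR^{3/2},\\
|\cT(\overline Q,q)|&\le C\int_G\varrho^{-4}|\na q|\le C\cN\cR,\\
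|\cT(q,\overline Q)|&=\Big|\int_Gq:\LL^{kl}\cD_k(\eta\,\pa_l\overline Q)\Big|\le C\int_G\varrho^{-6}|q|\le C\cN\cR .
\end{align*}
In the last line we used $\dv\pa_kw=0$ and $\eta q=0$ on $\pa G$. By \eqref{Qbar} and $\pa_3s=1/\gamma$,
\[
\cT(\overline Q,\overline Q)=(m:\LL^{33}m)\int_G\eta\,\gamma^{-1}\cD_3s+O\Big(\int_G(|m|\varrho^{-5}+\varrho^{-4})\Big),
\]
and the remainder is $O(Z+\Lambda)$. By \eqref{w}, $(w-z_i)\cdot\na s=\vartheta(s)\,\mathbf z\cdot\na s$. Consequently
\[
\cD_3s=\pa_3\big((w-z_i)\cdot\na s\big)-(w-z_i)\cdot\na\gamma^{-1}=\vartheta'(s)\Big(\mathbf z_3\gamma^{-2}+\frac12\Phi\cdot\na\gamma^{-2}\Big)+\cO^{-3}.
\]
We use $\int_{g_-}^{g_+}\vartheta'(s)\gamma^{-1}dx_3=1$, integrate by parts in $x'$, and recall that $\dv\Phi=\mathbf z_3$. This gives, with some $c_0>0$,
\begin{equation}\label{repulse}
-\int_G\tau:\na w\approx\frac{\mathbf z_3}2\,(m:\LL^{33}m)\int\eta\,\gamma^{-2}dx'\ge c_0Z^2 .
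\end{equation}

\step{Step 5: The stress $\sigma$ acts as a viscosity.}
Let $\Theta=S(A,Q_*)\in\cO^{-3}$. By \eqref{wexp} and \eqref{basic}, $\|S(\na w,Q)-\Theta\|_2\le C\cR$. Hence $\int_GH:S(\na w,Q)\approx\int_GH:\Theta$. Equation \eqref{wQ} holds a.e., so
\[
\Gamma\int_GH:\Theta=\int_G\pa_tq:\Theta+\int_G(\pa_t\overline Q+u\cdot\na Q):\Theta-\int_GS(\na u,Q):\Theta .
\]
By \eqref{dQbar}, the middle integral is at most $C(Z+\Lambda)+C\|u/\gamma\|_2\|\na Q/\varrho\|_2\le C\cN\cR$ in modulus. In the last integral we replace $Q$ by $Q_*$, at a cost of $C\|\na u\|_2\|\varrho^{-3}\Xi\|_2\le C\cN\cR$.

Locally in $t$, the function $q:\Theta$ belongs to $W^{1,1}$ of the space-time gap and has zero trace on its lateral boundary. Thus
\[
\int_G\pa_tq:\Theta=\frac d{dt}\int_Gq:\Theta-\int_Gq:\pa_t\Theta .
\]
Moreover,
\begin{equation}\label{qTheta}
\int_G|q||\pa_t\Theta|\le C\|q/\gamma^2\|_2\|\varrho^{-1}\|_2\le C\cR,\qquad\int_G|q||\Theta|\le C\|q/\gamma\|_2\|\varrho^{-1}\|_2\le C .
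\end{equation}
Since also $\int_GD(u):D(w)\approx\int_GD(u):A$, we arrive at
\begin{equation}\label{visc}
\int_G\big[H:S(\na w,Q)-2\mu D(u):D(w)\big]\approx\frac1\Gamma\frac d{dt}\int_Gq:\Theta-\int_G\beta(\na u,A).
\end{equation}

\step{Step 6: The lubrication force.}
The field $K$ vanishes on $\pa G$. So for $\alpha=1,2$ and every $l$,
\[
\int_G\pa_\alpha u_l\,\pa_3K=\int_G\pa_3u_l\,\pa_\alpha K=O(\cN^2),
\]
because $\pa_\alpha K\in\cO^{-2}$. The coefficients of $\beta$ do not depend on $x$, and $\pa_3u_3=-\pa_1u_1-\pa_2u_2$. Hence only the entries $\pa_3u'$ of $\na u$ contribute to leading order. With $v=u-U_i$, \eqref{Phi} gives
\[
\int_G\beta(\na u,A)\approx\int_G\pa_3u'\cdot\mathsf M\pa_3K\approx\kappa\int_G\eta\,(12s-6)\,\gamma^{-2}\na\gamma\cdot\pa_3v' .
\]
The field $v$ vanishes on the lower graph. On the upper graph it equals $U(x')=(U_j-U_i)(x',g_+(x'))$. Let $V=\int_{g_-}^{g_+}v'\,dx_3$, which is bounded in $L^1$. Then
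\[
\int_{g_-}^{g_+}(12s-6)\,\pa_3v'\,dx_3=6U'-\frac{12}\gamma V,\qquad\dv V=U'\cdot\na g_+-U_3 .
\]
An integration by parts in $x'$ therefore gives
\[
\int_G\beta(\na u,A)\approx6\kappa\int\eta\,\gamma^{-2}\big(U'\cdot\na\gamma-\dv V\big)dx'=6\kappa\int\eta\,\gamma^{-2}\big(U_3-U'\cdot\na g_-\big)dx' .
\]
By \eqref{ddot} and $x'=\mathsf B^{-1}\na\gamma+O(|x'|^2)$, the last bracket equals $\dot d+y(t)\cdot\na\gamma+O(|x'|^2)$ for some bounded $y(t)\in\R^2$. We have
\[
\int\eta\,\gamma^{-2}\na\gamma\,dx'=\int\gamma^{-1}\na\eta\,dx'=O(1),\qquad\int\eta\,\gamma^{-2}|x'|^2dx'=O(\Lambda).
\]
Now set $\mathcal P=6\kappa\int\eta\,\gamma^{-1}dx'\simeq\log(1/d)$. At fixed $x'$, the time derivative of $\gamma$ is $\dot d+O(|x'|^2)$. Also $\kappa$ is Lipschitz in time. Hence
\begin{equation}\label{lub}
-\int_G\beta(\na u,A)\approx-6\kappa\,\dot d\int\eta\,\gamma^{-2}dx'\approx\frac{d\mathcal P}{dt}.
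\end{equation}

\step{Step 7: Conclusion.}
We insert \eqref{inertia}, \eqref{repulse}, \eqref{visc} and \eqref{lub} in \eqref{main}. In each gap, the term $c_0Z^2$ absorbs the part $\eps Z^2$ of the errors. So the locally absolutely continuous function
\[
Y=\sum_p\Big(\mathcal P_p+\frac1\Gamma\int_{G_p}q_p:\Theta_p\Big)-\int_\Omega\rho u\cdot w
\]
satisfies $Y'\le C\cN^2$ on $I$. By \eqref{qTheta} and $\|w\|_2\le C$, we have $\Lambda\le C_1Y+C_2$. Therefore
\[
Y'\le C(C_1Y+C_2)+C\big(\|\na u\|_{L^2(\Omega)}^2+\|H\|_{L^2(\cF(t))}^2\big).
\]
The last term is integrable on $I$. By Gronwall's lemma $Y$ is bounded above on $I$, and hence so is $\Lambda$. This contradicts $d_p\to0$ and proves (i). \qed

\subsection{Small convex colloids}
We prove Theorem \ref{thm:nocoll}(ii). The principal curvatures of $\pa\Omega$ are at most $1/r_\Omega$ in modulus, so every contact is non-degenerate. By (i), it suffices to show that every configuration can be opened.

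Let $x,y\in\pa\Omega$. The interior tangent ball at either point is disjoint from the exterior tangent ball at the other. So $|r_\Omega(\nu_0(x)+\nu_0(y))\pm(x-y)|\ge2r_\Omega$. Squaring and adding gives $|\nu_0(x)-\nu_0(y)|\le|x-y|/r_\Omega$.

Let $\mathcal C$ be a connected component of the union of the colloids. Its diameter is at most $r_\Omega$. If it meets the wall, choose one contact point $x$ with the wall and put $e=\nu_0(x)$. Then $e\cdot\nu_0\ge\frac12$ on $\mathcal C\cap\pa\Omega$. If it does not meet the wall, put $e=0$. For the colloids in $\mathcal C$ take $z_j=h_j+Le$, with $L>2\max_k|h_k|$.

At a contact $p$ with the wall, $z_j\cdot\nu_0(p)\ge L/2-|h_j|>0$. At a contact $p$ between two colloids, the common tangent plane strictly separates their centroids, by convexity. Hence $(z_j-z_i)\cdot\nu_i(p)=(h_j-h_i)\cdot\nu_i(p)>0$. This is \eqref{open}. \qed

\subsection{Incompatible anchorings}
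We prove Proposition \ref{prop:unif}. By compactness, there is $m_0>0$ such that $|RQ^i(y)R^\top-Q^j(y')|\ge2m_0$ whenever $R\nu_i(y)=-\nu_j(y')$.

Fix $t$, and let $d\ge0$ be the distance between the two solids. At a pair of closest points the normals are opposite. In suitable coordinates the boundaries therefore contain graphs $g_\pm$ over a disk $|x'|<r$, with $|g_+-g_-|\le d+C_0|x'|^2$. By uniform continuity we may shrink $r$ so that the traces of $Q(t)$ on the two graphs differ by at least $m_0$ at each $x'$. The constants $r$ and $C_0$ depend only on the shapes and the traces. The Cauchy--Schwarz inequality on vertical lines gives
\[
\|\na Q(t)\|_{L^2(\R^3)}^2\ge\int_{|x'|<r}\frac{m_0^2\,dx'}{d+C_0|x'|^2}=\frac{\pi m_0^2}{C_0}\log\Big(1+\frac{C_0r^2}d\Big).
\]
The left-hand side is bounded uniformly for all $t$, by Definition \ref{def}(1). The claim follows. \qed

\section{Appendix}

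\noindent\textbf{Derivation of \eqref{wu}.}
Consider a smooth solution without contacts, and let $\zeta$ be as in Definition \ref{def}(4). On $\cS_i(t)$ write $\zeta=\ell_i^\zeta+\omega_i^\zeta\times(x-h_i)$. The transport theorem gives
\[
\frac d{dt}\int_\Omega\rho u\cdot\zeta-\int_\Omega\rho u\cdot(\pa_t\zeta+u\cdot\na\zeta)=\int_{\cF(t)}\dv\mathsf T\cdot\zeta+\sum_{i\ge1}\big(m_ih_i''\cdot\ell_i^\zeta+(J_i\omega_i)'\cdot\omega_i^\zeta\big).
\]
After an integration by parts, the tractions cancel by \eqref{newton}. The right-hand side becomes
\[
-\int_{\cF(t)}\big(2\mu D(u)+\tau+\sigma\big):\na\zeta-\sum_{i\ge1}\int_{\pa\cS_i(t)}\mathfrak c\cdot\omega_i^\zeta .
\]
For traceless $A$ we have $\sigma:A=-H:S(A,Q)$. On $\pa\cS_i(t)$ we have $\mathfrak c\cdot\omega_i^\zeta=\mathbf n_k\Pi_k:S(\na\zeta,Q)$. Inserting $H=\pa_k\Pi_k-W_Q$ and integrating by parts once more, we find
\[
\int_{\cF(t)}(\tau+\sigma):\na\zeta+\sum_{i\ge1}\int_{\pa\cS_i(t)}\mathfrak c\cdot\omega_i^\zeta=\int_{\cF(t)}\cA(Q,\zeta).
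\]
Lemma \ref{lem:A}(i) and an integration in time give \eqref{wu}.

\end{document}
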